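\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}

\title{Learning to Maximize Gains From Trade in Markets of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning, from samples, a dominant-strategy budget-balanced double auction whose gains from trade are within $\eps$ of optimal. Babaioff, Frey and Nisan showed that this is possible for one seller and two buyers with independent values, and asked about larger markets and weaker budget constraints. We show that independence suffices for any number of buyers and sellers. For deterministic mechanisms in which each buyer pays his seller directly, we give a sample bound that does not depend on the distributions; it is doubly exponential in $1/\eps$. With $n$ traders and failure probability $\delta$, the bound drops to $O(n^4\eps^{-2}\log(1/\delta))$ if traders cannot influence who their partners are, or if the market may keep a surplus. This dependence on $\eps$ and $\delta$ is optimal. None of the proofs uses a characterization of optimal mechanisms.
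\end{abstract}

\section{Introduction}

A double auction must decide who trades, and at what prices, using only what the traders choose to report. Myerson and Satterthwaite \cite{MS83} showed that a mechanism that respects incentives and receives no subsidy has to give up some of the gains from trade (GFT). McAfee's mechanism \cite{McA92} gives up at most one trade, but with a handful of traders one trade can be most of the gains. The best mechanism for such a market depends on the distribution of the values, which the designer typically knows only through data. Babaioff, Frey and Nisan \cite{BFN24} asked when the best mechanism of the following kind can be learned.

\begin{definition}\label{def:simple}
A mechanism is \emph{simple} if it is deterministic, dominant-strategy incentive compatible (DSIC) and ex-post individually rational (IR), those who do not trade neither pay nor receive money, and those who do trade are matched in pairs in which the buyer pays exactly what the seller receives.
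\end{definition}

The last condition is strong budget balance as phrased in the introduction of \cite{BFN24}. It is called \emph{direct-trade} strong budget balance in \cite{CGK20}.

Throughout, there are $n$ traders. Each seller owns one unit of a common good and each buyer wants one unit. We write $r\ge1$ for the size of the smaller side of the market, and fix $\eps,\delta\in(0,1/2)$. An algorithm \emph{learns} a class of mechanisms with $N$ samples if, for every product distribution $\V$ of values on $[0,1]^n$, it takes $N$ independent profiles from $\V$ and outputs a mechanism of the class whose expected GFT is, with probability at least $1-\delta$, within $\eps$ of the supremum over the class. The output must satisfy the incentive and budget constraints exactly, on all bids.

\subsection*{Starting point: one seller and two buyers}

If values may be correlated, no number of samples suffices, already for one seller and two buyers \cite[Theorem 1]{BFN24}. The main positive result of \cite{BFN24} is that for independent values, simple mechanisms for this market can be learned in polynomial time. Its proof describes an optimal mechanism by two monotone functions of one variable. The authors leave two directions open, noting that no comparable description is available in either: more traders, and larger classes of mechanisms, such as weakly budget-balanced or randomized ones.

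\subsection*{Any number of buyers and sellers}

With several sellers, a winner's bid can set the price of another trade. For example, take buyers $1,2$ and sellers $3,4$, and whenever $v_2\ge v_4$, offer the price $v_2$ to the pair $(1,4)$ and the price $v_4$ to the pair $(2,3)$. This mechanism is simple. We do not try to describe all such mechanisms. We show that each of them can be replaced by one of bounded complexity.

\begin{definition}
A mechanism is a \emph{$D$-step mechanism} if each trader's bids can be partitioned into at most $D$ intervals (possibly single points) so that the outcome depends only on the intervals containing the bids.
\end{definition}

\begin{theorem}\label{thm:step}
Let $J\ge1$ be an integer and $D=(J+1)^{(n+1)^J}$. For every product distribution $\V$ on $[0,1]^n$ and every simple mechanism $M$, there is a simple $D$-step mechanism $M'$ with
\[\GFT(M',\V)\ge\GFT(M,\V)-4nr/J.\]
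\end{theorem}

\begin{theorem}\label{thm:learn}
For any number of buyers and sellers, simple mechanisms can be learned with $O\big((Dnr/\eps)^2\log(n/\delta)\big)$ samples, where $D$ is as in Theorem~\ref{thm:step} with $J=\lceil 8nr/\eps\rceil$.
\end{theorem}

The difficulty is exact balance. The usual discretization rounds buyers' bids down and sellers' bids up, which moves the two sides of a price apart. We round in the opposite direction and leave the prices unchanged. A trader who accepts a price only because of the rounding then vetoes \emph{every} trade at that price. This restores incentive compatibility, and at a suitable resolution it costs little.

\subsection*{Learning at the optimal rate}

The bound of Theorem~\ref{thm:learn} is doubly exponential in $1/\eps$. We obtain a polynomial bound for a subclass of the simple mechanisms, and for two larger classes raised in \cite{BFN24}. Call a simple mechanism \emph{partner-fixed} if, given the other bids, a trader has the same partner at all of her winning bids. The example above is partner-fixed. A mechanism is \emph{weakly budget balanced} (WBB) if it never runs a deficit.

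\begin{theorem}\label{thm:rate}
For any number of buyers and sellers, each of the following classes can be learned with $O(n^2r^2\eps^{-2}\log(1/\delta))$ samples:
\begin{enumerate}
\item[(a)] partner-fixed simple mechanisms;
\item[(b)] deterministic DSIC, IR and WBB mechanisms;
\item[(c)] randomized mechanisms that are DSIC, IR and WBB at every bid profile, in expectation over their own coins.
\end{enumerate}
For (c) the algorithm runs in polynomial time for every fixed $n$. In every market, $\Omega(\eps^{-2}\log(1/\delta))$ samples are necessary for each of these classes and for simple mechanisms, when $\eps\le1/100$ and $\delta\le1/10$.
\end{theorem}

Class (b) contains all simple mechanisms. Thus polynomially many samples suffice to come within $\eps$ of the best simple mechanism with a deterministic truthful mechanism that never loses money.

\subsection*{Pooled payments}

The formal model of \cite{BFN24} has one seller, and expresses strong budget balance by requiring that the payments sum to zero. Call a mechanism \emph{pooled} if it satisfies Definition~\ref{def:simple} with this requirement in place of pairwise payments. With several sellers the pooled class has a higher optimum on some distributions (Section~\ref{sec:pooled}). Theorem~\ref{thm:rate}(b) competes with it, but may leave a surplus. For bounded densities the surplus can be avoided.

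\begin{theorem}\label{thm:pooled}
For every market, $B\ge1$ and $\eps>0$ there is a finite $L$ such that pooled mechanisms can be learned with $O(r^2\eps^{-2}\log(L/\delta))$ samples, over all product distributions whose marginals have densities bounded by $B$.
\end{theorem}

\subsection*{Open Problems}

The strongest natural statement would be a polynomial sample bound for all simple mechanisms. We neither prove nor refute it. It would follow from Theorem~\ref{thm:rate} if partner-fixed mechanisms always had the same optimum as simple ones. Our algorithms for deterministic mechanisms use exhaustive search, so the polynomial running time of \cite{BFN24} is extended only for randomized mechanisms. Finally, Theorem~\ref{thm:pooled} is proved by compactness. It gives no bound on $L$, and we do not know whether its density assumption is needed.

\subsection{Additional related work}

Cesa-Bianchi et al.\ \cite{CCC21} study learning a fixed price for bilateral trade. Our lower bound is a standard two-point argument and corresponds to their $\sqrt T$ regret bound. (The bilateral rate is therefore $\eps^{-2}$, rather than the $\eps^{-1}$ quoted in \cite{BFN24}.) Later work treats online learning with one seller and many buyers \cite{LCM25}, fixed-price mechanisms in small markets \cite{CLM26}, and dynamic pricing in two-sided markets \cite{FMPW26}. Shi, Liu and Wan \cite{SLW26} answer the question of \cite{BFN24} about Bayesian mechanisms, for bilateral trade with regular distributions. We know of no earlier sample bound against the optimal DSIC budget-balanced mechanism with several traders on both sides.

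Rounding values to a grid is a standard tool for learning revenue-optimal auctions \cite{DHP16,GN17,GW21}, and replacing one marginal at a time appears in \cite{CD17,HMS26}. Guo et al.\ \cite{GHTZ21} give general bounds for product distributions. On our grids their finite-domain bound yields the rate $\eps^{-3}$. Their rate $\eps^{-2}$ needs a strong monotonicity property that we do not know to hold here, so we use a Hoeffding expansion \cite{Hoe48} instead. The choice of resolution in Theorem~\ref{thm:step} is the pigeonhole argument over scales familiar from regularity lemmas. Passing to an exchangeable limit and then repairing a null set, as in Theorem~\ref{thm:pooled}, is a method from the theory of hypergraph limits; see \cite{AT10}.

\section{Model and Notation}

Let $\sigma_i=1$ if trader $i$ is a buyer and $\sigma_i=-1$ if she is a seller. A trader with value $v_i\ge0$ has \emph{type} $\theta_i=\sigma_iv_i$, so on both sides a higher type is more willing to trade. Bids range over $\Theta_i=\sigma_i[0,\infty)$. True types are drawn independently from distributions $V_i$ on $I_i=\sigma_i[0,1]$. Let $\tau_i=\max I_i$, and write $\Theta$, $I$ and $\V$ for the products.

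\subsection{Mechanisms}

A mechanism consists of Borel maps $x:\Theta\to\{0,1\}^n$ and $p:\Theta\to\mathbb R^n$ with $\sum_i\sigma_ix_i=0$. Trader $i$ \emph{wins} if $x_i=1$, and her utility is $\theta_ix_i-p_i$. The mechanism is DSIC if truthful bidding maximizes this utility whatever the others bid, and IR if the truthful utility is always nonnegative. It is WBB if $\sum_ip_i\ge0$ at every profile. In a simple mechanism the matching is part of the outcome, and both members of a pair trading at price $\pi$ have $p_i=\sigma_i\pi$.

For a randomized mechanism, $x$ and $p$ denote expectations. Then $x$ can be any point of $[0,1]^n$ with $\sum_i\sigma_ix_i=0$, since this polytope has integral vertices.

We use the standard description by critical values \cite{Mye81}. A deterministic mechanism in which losers pay zero is DSIC and IR if and only if every trader faces an \emph{offer} $t_i(\theta_{-i})\in\mathbb R\cup\{\infty\}$: she wins if $\theta_i>t_i$, loses if $\theta_i<t_i$, and pays $t_i$ when she wins. We take $t_i=\infty$ if no bid wins. In particular, a winner who raises her type still wins.

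\subsection{Gains From Trade}

Let $\GFT(M,\theta)=\sum_i\theta_ix_i(\theta)$ and $\GFT(M,\V)=\E_{\theta\sim\V}[\GFT(M,\theta)]$. For $\theta\in I$, each trade gains at most $1$, and IR and WBB give
\[0\le\GFT(M,\theta)\le r.\]

For distributions on the line, $d(V,V')$ is the supremum of the differences between the masses they give to a half-line. If $\widehat V$ is the empirical distribution of $N$ samples from $V$, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90} states that
\begin{equation}\label{eq:dkw}
\Pr[d(V,\widehat V)>\eta]\le2e^{-2N\eta^2},\qquad\text{and hence}\qquad\E[d(V,\widehat V)]\le2/\sqrt N.
\end{equation}

\section{Approximating Simple Mechanisms by Step Mechanisms}\label{sec:step}

In this section we prove Theorem~\ref{thm:step}. We first give a way of rounding bids that keeps a mechanism simple, and then choose the rounding at random so that little GFT is lost.

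\subsection{Rounding with Vetoes}

Fix a simple mechanism $M$ with offers $t_i$. For each $i$ let $R_i\subseteq I_i$ be a finite set containing $\tau_i$, and let $\phi_i:\Theta_i\to R_i$ be nondecreasing with $\phi_i(\theta_i)\ge\min\{\theta_i,\tau_i\}$. Let
\[P_i=\{t_i(\rho_{-i}):\rho_{-i}\in R_{-i}\}\setminus\{\infty\}\]
be the set of offers that $i$ can receive when the other bids are rounded. Note that $P_i$ does not depend on $R_i$.

\begin{definition}
Trader $i$, bidding $\theta_i$, \emph{vetoes} the price $\pi$ if
\[\sigma_i\pi\in P_i\qquad\text{and}\qquad\theta_i<\sigma_i\pi\le\phi_i(\theta_i).\]
The mechanism $M^\phi$ runs $M$ on the rounded profile $\phi(\theta)$, deletes every pair whose price is vetoed by at least one of the $n$ traders, and lets the remaining pairs trade at their prices.
\end{definition}

A trader vetoes a price even when it is not the one currently offered to her. Her vetoes therefore depend on her own bid alone, which is what protects the incentives of the others.

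\begin{lemma}\label{lem:veto}
$M^\phi$ is a simple $D$-step mechanism for $D=\max_i(|R_i|+|P_i|)$.
\end{lemma}

\begin{proof}
Only whole pairs are deleted, so each remaining buyer pays what his seller receives. Fix $i$ and $\theta_{-i}$, and let $\rho_{-i}$ be the rounded bids of the others. If $i$ loses in $M$ at $(\tau_i,\rho_{-i})$, she loses at every point of $R_i$ and never wins in $M^\phi$. Otherwise $t=t_i(\rho_{-i})$ belongs to $P_i$, and she pays $t$ whenever she wins. If another trader vetoes the price $\sigma_it$, then again $i$ never wins.

Suppose no other trader vetoes it. If $\theta_i>t$, then $\phi_i(\theta_i)>t$ or $\phi_i(\theta_i)=\tau_i$. In both cases she wins in $M$, and she does not veto her price, so she wins in $M^\phi$. If $\theta_i<t$, then either $\phi_i(\theta_i)<t$ and she loses in $M$, or she vetoes her own price. Thus she faces the offer $t$, and $M^\phi$ is DSIC and IR.

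Finally, the outcome depends on $\theta_i$ only through $\phi_i(\theta_i)$ and $\{t\in P_i:t\le\theta_i\}$. These are constant on each of at most $|R_i|+|P_i|$ intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

A price can be vetoed only if it is close to someone's rounded bid. This need not be rare: in a second-price auction the price always equals a bid. We measure closeness in quantiles and distinguish three ranges. A price farther away than the mesh of the grid is never vetoed. A price that is extremely close to the rounded bid of $i$ is unlikely to be in $P_i$, because $P_i$ is a small set that is independent of that bid. The range in between carries few trades if the mesh is chosen well.

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $F_i$ be the distribution function of $V_i$, and let $F_i^-(y)=\Pr[\theta_i<y]$. Put $Q_i(z)=\min\{y\in I_i:F_i(y)\ge z\}$ for $0\le z\le1$, and $Q_i(z)=\tau_i$ for $z>1$. If $z$ is uniform on $[0,1]^n$ then $Q(z)=(Q_i(z_i))_i$ has law $\V$.

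\emph{Choosing the mesh.} Let $K_0=J$ and $K_{j+1}=(K_j+1)^n$. Since $K_{j+1}+1\le(K_j+1)^{n+1}$, we have $K_J\le D$. For $z\in[0,\infty)^n$, let $N_j(z)$ count the combinations of a trader $i$ and a trade of $M$ at the profile $Q(z)$, with price $\pi$, such that
\[1/K_{j+1}<z_i-F_i^-(\sigma_i\pi)\le1/K_j.\]
These ranges are disjoint, so $\sum_jN_j(z)\le nr$. Fix $j\in\{0,\dots,J-1\}$ with $\int_{[0,1]^n}N_j\le nr/J$, and let $K=K_j$. The function
\[h(z)=\max\{0,\ \GFT(M,Q(z))-N_j(z)\}\]
takes values in $[0,r]$ and satisfies
\begin{equation}\label{eq:h}
\int_{[0,1]^n}h\ge\GFT(M,\V)-nr/J.
\end{equation}

\emph{The random rounding.} Draw all $u_i,w_i$ independently and uniformly from $(0,1]$. The quantile grid of trader $i$ is $\{(u_i+a)/K:a=0,\dots,K\}$, and $R_i$ is its image under $Q_i$. The last grid point exceeds $1$, so $\tau_i\in R_i$. For a bid $\theta_i$ let
\[q_i=F_i^-(\theta_i)+w_i\big(F_i(\theta_i)-F_i^-(\theta_i)\big),\]
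let $z_i$ be the first grid point strictly above $q_i$, and set $\phi_i(\theta_i)=Q_i(z_i)$. This map is nondecreasing. Since $z_i>F_i^-(\theta_i)$, it satisfies $\phi_i(\theta_i)\ge\min\{\theta_i,\tau_i\}$. Also $|R_i|\le K+1$ and $|P_i|\le(K+1)^{n-1}$, so $|R_i|+|P_i|\le K_{j+1}\le D$. By Lemma~\ref{lem:veto}, $M^\phi$ is a simple $D$-step mechanism for every choice of $(u,w)$.

Now draw $\theta\sim\V$ independently. The variable $q_i$ spreads each atom uniformly over its interval of quantiles. So $q_i$ is uniform on $[0,1]$ and $\theta_i=Q_i(q_i)$ almost surely. Given $q_i$, the difference $z_i-q_i$ is uniform on $(0,1/K]$. Hence the $z_i$ are independent, and each has a density that is at most $1$ and equals $1$ on $[1/K,1]$. It follows that
\begin{equation}\label{eq:round}
\E[h(z)]\ge\int_{[0,1]^n}h-\frac{nr}K,\qquad
\E[\phi_i(\theta_i)-\theta_i]\le\int_0^1\big(Q_i(q+\tfrac1K)-Q_i(q)\big)\,dq\le\frac1K.
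\end{equation}

\emph{The cost of the vetoes.} Let $C$ be the event that $0\le z_i-F_i^-(t)\le1/K_{j+1}$ for some $i$ and some $t\in P_i$. The set $P_i$ is determined by $u_{-i}$, so it is independent of $z_i$. A union bound gives
\begin{equation}\label{eq:C}
\Pr[C]\le n(K+1)^{n-1}/K_{j+1}\le n/K.
\end{equation}
Suppose $i$ vetoes the price $\pi$ of a trade of $M$ at $Q(z)$, and let $t=\sigma_i\pi\in P_i$. From $\theta_i<t\le Q_i(z_i)$ we get $q_i\le F_i^-(t)\le z_i$, and so $0\le z_i-F_i^-(t)\le1/K$. Thus either $C$ occurs or this combination is counted by $N_j(z)$. At most $N_j(z)+r\mathbf 1_C$ trades are therefore deleted. Each of them gains at most $1$ at the rounded profile, and the GFT of $M^\phi$ is nonnegative, so
\[\GFT(M^\phi,\theta)\ge h(z)-r\mathbf 1_C-\sum_i\big(\phi_i(\theta_i)-\theta_i\big).\]
Taking expectations and using \eqref{eq:h}, \eqref{eq:round}, \eqref{eq:C} and $K\ge J$, we obtain
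\[\E_{u,w}[\GFT(M^\phi,\V)]\ge\GFT(M,\V)-4nr/J.\]
Some choice of $(u,w)$ does at least as well as this average.
\end{proof}

\section{Learning Simple Mechanisms under Independence}

The step mechanism of Theorem~\ref{thm:step} depends on $\V$, but its number of steps does not. It remains to show that all $D$-step mechanisms can be evaluated from one sample.

\begin{lemma}\label{lem:uniform}
For every simple $D$-step mechanism $M$ and all product distributions $\V,\U$ on $I$,
\[|\GFT(M,\V)-\GFT(M,\U)|\le2Dr\sum_id(V_i,U_i).\]
\end{lemma}

\begin{proof}
Fix $\theta_{-i}\in I_{-i}$. As a function of $\theta_i\in I_i$, the GFT takes values in $[0,r]$ and is nondecreasing on each of at most $D$ intervals. Each of its superlevel sets is a union of at most $D$ intervals, so its masses under $V_i$ and $U_i$ differ by at most $2D\,d(V_i,U_i)$. Integrate over the level, and replace the marginals one at a time.
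\end{proof}

\begin{algorithm}[Learning a Simple Mechanism]\label{alg:simple}\leavevmode
\begin{enumerate}
\item Draw $N$ profiles, and let $\U$ be the product of the $n$ empirical marginals.
\item Return a simple $D$-step mechanism that maximizes $\GFT(\cdot,\U)$.
\end{enumerate}
\end{algorithm}

The second step is a finite search. A $D$-step mechanism is given by the endpoints of its intervals, at most $rD^n$ prices, and finitely many combinatorial choices. Whether it is simple, and who wins at each profile in the support of $\U$, depend only on those choices and on the relative order of the endpoints, the prices, the sampled values and $0$, all read as values.

\begin{proof}[Proof of Theorem \ref{thm:learn}]
By \eqref{eq:dkw}, with the stated number of samples, $d(V_i,U_i)\le\eps/(8Dnr)$ for all $i$ with probability at least $1-\delta$. Lemma~\ref{lem:uniform} then bounds the estimation error of every simple $D$-step mechanism by $\eps/4$, so the output is within $\eps/2$ of all of them on $\V$. By Theorem~\ref{thm:step}, restricting to such mechanisms loses at most another $\eps/2$.
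\end{proof}

Since $M^\phi$ only deletes pairs, Theorems~\ref{thm:step} and~\ref{thm:learn} also hold when the permitted matchings form any downward-closed family.

\section{Learning at the Optimal Rate}\label{sec:rate}

Fix one of the classes (a), (b), (c) of Theorem~\ref{thm:rate}. A mechanism in it may depend very irregularly on a bid. We show that for an \emph{optimal} mechanism this dependence has bounded variation once the other bids are averaged out. This controls the first-order effect of sampling errors, and the higher-order effects are small for every mechanism.

\subsection{Mechanisms on a Grid}

A \emph{grid} is a product $R$ of finite sets $R_i\subseteq I_i$, each containing both endpoints of $I_i$. A \emph{gap} of $R_i$ is an open interval between consecutive points. A \emph{table} is a mechanism of the class in which bids are restricted to $R$. Restricting a mechanism, or a table on a larger grid, to $R$ gives a table. For a product distribution $\U$ on $R$, let $\OPT_R(\U)$ be the largest GFT of a table. It is attained, because the possible allocation rules form a finite set in (a) and (b) and a polytope in (c).

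In (b) and (c) the payments can be put in a standard form. Write $R_i=\{\rho^1<\dots<\rho^m\}$, fix the other bids, and let $x_i^a$ be the allocation of $i$ at $\rho^a$, with $x_i^0=0$. DSIC implies that $x_i^a$ is nondecreasing in $a$. Adding IR at $\rho^1$ to the constraints that $\rho^a$ does not prefer to report $\rho^{a-1}$ shows that her payment at $\rho^h$ is at most
\begin{equation}\label{eq:pay}
\sum_{a\le h}\rho^a(x_i^a-x_i^{a-1}).
\end{equation}
Conversely, under the payments \eqref{eq:pay}, a trader of any real type $\theta_i$ who reports $\rho^h$ has utility $\sum_{a\le h}(\theta_i-\rho^a)(x_i^a-x_i^{a-1})$. If $x_i^a$ is nondecreasing, her best choice is to round her type down, or to stay out if $\theta_i<\rho^1$. So in (b) and (c) we identify a table with a monotone allocation rule whose payments \eqref{eq:pay} have a nonnegative sum at every profile.

In class (a), \emph{rounding} will mean rounding types up to the grid. In (b) and (c) it will mean rounding down.

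\begin{lemma}[Extension]\label{lem:extend}
Let $\W$ be the law of the rounded profile under $\V$, and let $\eta_i$ be the largest $V_i$-mass of a gap of $R_i$. Every table $T$ has an extension $M_T$ to all bids, which is in the class, does not depend on $\V$, and satisfies
\[\GFT(M_T,\V)\ge\GFT(T,\W)-2\sum_i\eta_i.\]
\end{lemma}

\begin{proof}
In (b) and (c), there is no trade if some seller reports a value above $1$. Otherwise apply $T$ to the rounded profile. By the discussion above this is DSIC, IR and WBB. True types are at least the rounded ones, so no GFT is lost.

In (a), let $\phi$ denote rounding up, with buyers' bids above $1$ sent to $1$. Apply $T$ to $\phi(\theta)$, and keep a pair if both members satisfy $\theta_i\ge p_i$. Fix $\theta_{-i}$. If $i$ wins in $T$ at some bid, then her partner, her payment $t_i$, and whether the partner accepts the price are all independent of her bid. If the partner accepts, $i$ wins when $\theta_i>t_i$ and loses when $\theta_i<t_i$. In all other cases she never wins. So $M_T$ is simple and partner-fixed.

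A pair is deleted only if one of its members has $\theta_i<t_i\le\phi_i(\theta_i)$. Given $\theta_{-i}$, this confines $\theta_i$ to a single gap. The deletions thus cost at most $\sum_i\eta_i$. Passing from rounded to true types costs at most $\sum_i\E[\phi_i(\theta_i)-\theta_i]\le\sum_i\eta_i$, since the gaps of $R_i$ have total length $1$.
\end{proof}

For a table $T$ and a product distribution $\U$ on $R$, the \emph{conditional GFT} of trader $i$ is the function on $R_i$ given by
\[g_i(y)=\E_{\rho_{-i}\sim\U_{-i}}[\GFT(T,(y,\rho_{-i}))].\]

\begin{lemma}[Bounded Variation]\label{lem:bv}
For every product distribution $\U$ on $R$ there is an optimal table in which every $g_i$ has total variation at most $5r$. In (b) and (c) every $g_i$ can be taken nondecreasing.
\end{lemma}

\begin{proof}
Assume first that $\U$ has full support, and let $T$ be any optimal table.

In (b) and (c), replace the whole allocation at each profile $(\rho^h,\rho_{-i})$ by the one at $(\rho^{h-1},\rho_{-i})$. The rule remains monotone. When $i$ bids $\rho^h$, all payments are now those formerly made at $\rho^{h-1}$. When she bids less, nothing changes. When she bids more, only her payment changes, and it increases by $(\rho^{h+1}-\rho^h)(x_i^h-x_i^{h-1})\ge0$. So we have a table, and its conditional GFT at $\rho^h$ is at least $g_i(\rho^{h-1})$. Optimality gives $g_i(\rho^h)\ge g_i(\rho^{h-1})$. Hence $g_i$ is nondecreasing, with variation at most $r$.

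In (a), replace the outcome at each $(\rho^{h-1},\rho_{-i})$ by the one at $(\rho^h,\rho_{-i})$, deleting the pair of $i$ if $t_i(\rho_{-i})>\rho^{h-1}$. Trader $i$ keeps her offer and her partner. Any other trader has the same partner and price at all of her winning bids, so her trade is deleted either at all of them or at none. We again have a table, and optimality gives
\[g_i(\rho^h)-g_i(\rho^{h-1})\le(\rho^h-\rho^{h-1})+\Pr_{\U_{-i}}[\rho^{h-1}<t_i\le\rho^h].\]
The increases of $g_i$ therefore sum to at most $2$. As $0\le g_i\le r$, its variation is at most $4+r\le5r$.

A general $\U$ is a limit of product distributions with full support. Along a subsequence their optimal allocation rules converge to the allocation rule of a table. Optimality and the properties of the $g_i$ pass to the limit.
\end{proof}

Summation by parts shows that for a function $g$ on $R_i$ of variation at most $5r$,
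\begin{equation}\label{eq:parts}
|\E_{U_i}g-\E_{U_i'}g|\le5r\,d(U_i,U_i').
\end{equation}
Changing one marginal at a time, and choosing a new table by Lemma~\ref{lem:bv} before each change, gives the following.

\begin{corollary}\label{cor:lip}
For product distributions on $R$, $|\OPT_R(\U)-\OPT_R(\U')|\le5r\sum_id(U_i,U_i')$.
\end{corollary}

The corollary compares optimal values. A learner must also control one table while all marginals change at once. The next lemma does this; its proof is in Appendix~\ref{app:rate}.

\begin{lemma}\label{lem:second}
Let $\W,\U$ be product distributions on $R$ with each $U_i$ supported in the support of $W_i$, and let $\chi_i=\E_{y\sim W_i}[(U_i(y)/W_i(y)-1)^2]$. For every table $T$, with conditional GFTs $g_i$ taken under $\U$,
\[\Big|\GFT(T,\W)-\GFT(T,\U)-\sum_i(\E_{W_i}g_i-\E_{U_i}g_i)\Big|\le r\sqrt Z,\]
where $Z=\sum_{S\subseteq[n],\,|S|\ge2}(|S|-1)^2\prod_{i\in S}\chi_i$.
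\end{lemma}

\subsection{Description of the Algorithm}

\begin{algorithm}[Learning on a Quantile Grid]\label{alg:grid}
The parameter is an integer $K\ge2n$.
\begin{enumerate}
\item Draw $K^2$ profiles. Let $R_i$ consist of the endpoints of $I_i$ and every $K$-th order statistic of the types of trader $i$.
\item Draw $K^2$ fresh profiles, with empirical marginals $\widehat V_i$. Let $U_i$ be $\widehat V_i$ rounded to $R_i$.
\item Find a table $T$ as in Lemma~\ref{lem:bv} for $\U=\prod_iU_i$, and return $M_T$.
\end{enumerate}
\end{algorithm}

In (a) and (b) the third step is a finite search over allocations and matchings, with linear constraints on the payments. In (c) it is one linear program with at most $n(K+2)^n$ variables: feasibility, monotonicity, the budget constraints from \eqref{eq:pay}, and monotonicity of the $g_i$ are all linear in $x$.

\subsection{Proof of Theorem \ref{thm:rate}}

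\begin{proof}
Fix a mechanism $M$ of the class, and let $\W$ and $\eta_i$ be as in Lemma~\ref{lem:extend}. Each gap contains fewer than $K$ points of the first sample, so \eqref{eq:dkw} gives $\E[\eta_i]\le5/K$. It also gives $\E[d(V_i,\widehat V_i)]\le2/K$.

\emph{The table is good on $\U$.} Let $\widehat\V=\prod_i\widehat V_i$. The samples of different traders are independent, so $\E[\GFT(M,\widehat\V)]=\GFT(M,\V)$. Let $R^+$ be $R$ with the fresh samples added. Using restriction twice and Corollary~\ref{cor:lip} on $R^+$,
\[\GFT(T,\U)=\OPT_R(\U)\ge\OPT_{R^+}(\U)\ge\GFT(M,\widehat\V)-5r\sum_id(U_i,\widehat V_i).\]
Rounding changes the mass of a half-line by at most the mass of one gap, so $d(U_i,\widehat V_i)\le\eta_i+2d(V_i,\widehat V_i)$. Hence
\[\E[\GFT(T,\U)]\ge\GFT(M,\V)-45nr/K.\]

\emph{The table is good on $\W$.} Rounding is monotone, so $d(U_i,W_i)\le d(\widehat V_i,V_i)$. By \eqref{eq:parts}, the sum over $i$ in Lemma~\ref{lem:second} has expected absolute value at most $10nr/K$. Given $R$, the $U_i$ are independent empirical distributions of $K^2$ samples from the $W_i$, and
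\[\E[\chi_i\mid R]=\sum_{y:W_i(y)>0}\frac{1-W_i(y)}{K^2}\le\frac{K+1}{K^2}\le\frac2K.\]
Since $2n/K\le1$ and $\sum_{s\ge2}(s-1)^2/s!=e-1$,
\[\E[Z]\le\sum_{s\ge2}\frac{(s-1)^2}{s!}\Big(\frac{2n}K\Big)^s\le2\Big(\frac{2n}K\Big)^2.\]
Thus $\E[\sqrt Z]\le3n/K$. Lemma~\ref{lem:second} holds for all tables, so it applies to $T$ even though $T$ depends on the sample. Together with Lemma~\ref{lem:extend} it gives
\[\E[\GFT(M_T,\V)]\ge\GFT(M,\V)-68nr/K.\]

\emph{Confidence.} Take the supremum over $M$ and set $K=\lceil272nr/\eps\rceil$. The output is in the class, so its loss relative to the supremum is nonnegative, with mean at most $\eps/4$. By Markov's inequality the loss is at most $\eps/2$ with probability at least $1/2$. Run the algorithm $\lceil\log_2(2/\delta)\rceil$ times independently. By Hoeffding's inequality, $O(r^2\eps^{-2}\log(1/\delta))$ further profiles estimate the GFT of all the outputs to within $\eps/4$ with probability at least $1-\delta/2$. Return the one with the highest estimate.

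The lower bound is proved in Appendix~\ref{app:rate}.
\end{proof}

\section{Learning with Pooled Payments}\label{sec:pooled}

Pooling can increase the GFT. Let buyer $1$ have value $1$, buyer $2$ a uniform value in $\{0.5,1\}$, and each of two sellers a uniform value in $\{0,0.55\}$. Ask the buyers for $0.6$ and $0.5$, offer each seller $0.55$, and trade if all four agree. This pooled mechanism is within $0.05$ of the first best. A simple mechanism cannot let buyer $2$ win at $(1,0.5,0,0)$, the first seller at $(1,1,0.55,0)$ and the second at $(1,1,0,0.55)$. If it did, then at $(1,1,0,0)$ buyer $2$ would win and pay at most $0.5$, while both sellers would receive at least $0.55$. So it loses at least $0.45/8>0.05$.

In a pooled mechanism, deleting one pair can unbalance the budget, so Lemma~\ref{lem:veto} does not apply. We argue by compactness. All distributions in this section have densities, and we only require the offers of a mechanism to be Lebesgue measurable.

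Let $\mathcal D_B$ be the set of product distributions on $I$ whose marginal densities are bounded by $B$. With the weak $L^2$ topology on each density, $\mathcal D_B$ is compact and metrizable. The main step is the following lemma, proved in Appendix~\ref{app:pooled}.

\begin{lemma}\label{lem:limit}
Suppose $\V^k\to\V$ in $\mathcal D_B$, and $M^k$ are pooled mechanisms with $\GFT(M^k,\V^k)\to g$. Then some pooled mechanism $M$ has $\GFT(M,\V)\ge g$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pooled}]
Let $\OPT(\V)$ be the supremum of the GFT over pooled mechanisms. By Lemma~\ref{lem:limit} it is upper semicontinuous on $\mathcal D_B$. For fixed $M$, the map $\V\mapsto\GFT(M,\V)$ is continuous. Indeed, $\GFT(M,\cdot)$ can be approximated in $L^1(I)$ by linear combinations of indicators of boxes, the mass of a box is continuous in $\V$, and all joint densities are at most $B^n$.

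The sets $\{\V:\OPT(\V)-\GFT(M,\V)<\eps/2\}$ are therefore open, and they cover $\mathcal D_B$. Take a finite subcover, given by $M_1,\dots,M_L$. The learner estimates the GFT of each of these to within $\eps/4$, using Hoeffding's inequality, and returns the best.
\end{proof}

\appendix

\section{Missing Proofs From Section \ref{sec:rate}}\label{app:rate}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Let $a_i=U_i/W_i-1$ and $a_S=\prod_{i\in S}a_i$. Under $\W$ the $a_i$ are independent with mean zero. So the $a_S$ are orthogonal, and $\E_\W[a_S^2]=\prod_{i\in S}\chi_i$. With respect to $\W$, the distribution $\U$ has density $\sum_Sa_S$, and $W_i\times\U_{-i}$ has density $\sum_{S\not\ni i}a_S$. The expression inside the absolute value therefore equals
\[\E_\W\Big[\GFT(T,\cdot)\sum_{S\ne\emptyset}(|S|-1)\,a_S\Big].\]
The claim follows from the Cauchy--Schwarz inequality and $0\le\GFT\le r$.
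\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
Single out a buyer $b$ and a seller $s$. All other buyers have value $0$ and all other sellers have value $1$. The value of $s$ is uniform on $\{0,2/3\}$. The value of $b$ is $1$ with probability $1/2\pm\gamma$ and $1/3$ otherwise, where $\gamma=13\eps$ and the sign is unknown.

Take a mechanism in any of the classes. Let $\alpha$ be the allocation of $b$ at $(v_b,v_s)=(1/3,0)$, and $\beta$ the allocation of $s$ at $(1,2/3)$. The GFT at these profiles is at most $\alpha/3$ and $\beta/3$, respectively. It is at most $1$ at $(1,0)$ and at most $0$ at $(1/3,2/3)$. At $(1,0)$, the argument for \eqref{eq:pay} shows that $b$ pays at most $1-2\alpha/3$ and $s$ receives at least $2\beta/3$. By IR nobody else pays a positive amount. Hence $\alpha+\beta\le\kappa$, where $\kappa=3/2$ for randomized mechanisms and, by integrality, $\kappa=1$ for deterministic ones.

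All four bounds on the GFT are attained with $(\alpha,\beta)=(1,\kappa-1)$, and also with $(\kappa-1,1)$. For $\kappa=1$, post the price $1/3$ or $2/3$ to $b$ and $s$. For $\kappa=3/2$, let them trade with probabilities $\alpha,\beta,1,0$ at the four profiles above, with the payments \eqref{eq:pay}, and extend to other bids by rounding types down.

The first two profiles have probabilities $1/4\mp\gamma/2$ and $1/4\pm\gamma/2$. So they contribute at most $(\alpha+\beta)/12\pm\gamma(\beta-\alpha)/6$, while the optimum obtains $\kappa/12+\gamma(2-\kappa)/6$ from them. Unless $\beta-\alpha$ is nonzero and has the unknown sign, the loss is at least $\gamma/12>\eps$. A learner thus distinguishes coins of bias $1/2\pm\gamma$ with error at most $\delta$. The Kullback--Leibler divergence between the coins is $O(\gamma^2)$, and the two error probabilities of a test with $N$ tosses sum to at least $\frac12e^{-N\cdot\mathrm{KL}}$ by the Bretagnolle--Huber inequality. Hence $N=\Omega(\eps^{-2}\log(1/\delta))$.
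\end{proof}

\section{Missing Proofs From Section \ref{sec:pooled}}\label{app:pooled}

Call $(\theta,t)\in\Theta\times[-\infty,\infty]^n$ \emph{consistent} if there is a set $A$ with equally many buyers and sellers such that
\[\theta_i\ge t_i>-\infty\ \ (i\in A),\qquad\theta_i\le t_i\ \ (i\notin A),\qquad\sum_{i\in A}t_i=0.\]
The consistent pairs form a closed set. Indeed, along a convergent sequence we may assume that $A$ is fixed. Its offers are bounded above and sum to zero, so they are also bounded below, and all the conditions pass to the limit.

Measurable functions $t_i(\theta_{-i})$ define a pooled mechanism whenever $(\theta,t(\theta))$ is consistent for every $\theta$: let such a set $A$ win. Conversely, the offers of a pooled mechanism are consistent everywhere. Under densities, ties $\theta_i=t_i$ have probability zero, so the expected GFT is $\E[\sum_i\theta_i\mathbf 1\{\theta_i>t_i\}]$.

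We use the Aldous--Hoover theorem in the following form \cite[Corollary 7.23]{Kal05}. Let $(X_a)_{a\in\mathbb N^n}$ be a random array with values in a standard Borel space, whose law is invariant under permuting each index separately. Then for some measurable $f$ it has the same law as $\big(f((\xi^S_{a_S})_{S\subseteq[n]})\big)_a$, where $a_S=(a_i)_{i\in S}$ and the variables $\xi^S_{a_S}$ are independent and uniform on $[0,1]$.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
\emph{A limiting array.} Let $\Lambda_i^k$ be the law of the following pair $(\theta_i,\lambda_i)$. The label $\lambda_i$ is a fair bit. If it is $1$ then $\theta_i\sim V_i^k$, and if it is $0$ then $\sigma_i\theta_i$ is a standard exponential variable. The second case serves to cover the bids outside the support. Define $\Lambda_i$ from $V_i$ in the same way.

For each $k$, draw independent pairs $(\theta_{i,c},\lambda_{i,c})\sim\Lambda_i^k$ for $i\in[n]$ and $c\in\mathbb N$. For $a\in\mathbb N^n$, let $X_a^k=(\theta,\lambda,t)$ record the $n$ pairs indexed by $(i,a_i)$ and the offers of $M^k$ at that profile. The laws of these arrays are tight in the product topology, so a subsequence converges in law to an array $X$. The following properties pass to the limit.
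\begin{enumerate}
\item The law of $X$ is invariant under permuting each index separately.
\item The component $(\theta_i,\lambda_i)$ of $X_a$ depends only on $a_i$. These pairs are independent, with laws $\Lambda_i$.
\item The component $t_i$ of $X_a$ does not depend on $a_i$, and is independent of the component $\theta_i$.
\item Almost surely $(\theta,t)$ is consistent.
\end{enumerate}
Let $\Gamma=2^n\prod_j\lambda_j\cdot\sum_i\theta_i\mathbf 1\{\theta_i>t_i\}$, so that $\E[\Gamma(X^k_a)]=\GFT(M^k,\V^k)$. The function $\Gamma$ is bounded on a closed set carrying all these laws. It is continuous except at ties, which have probability zero in the limit by properties 2 and 3. Hence $\E[\Gamma(X_a)]=g$.

\emph{Offers that are consistent almost everywhere.} Represent $X$ by the Aldous--Hoover theorem and consider a single entry. By property 3, resampling all $\xi^S$ with $i\in S$ almost surely leaves $t_i$ unchanged. So $t_i$ is almost surely a function of $(\xi^S)_{S\not\ni i}$. Likewise, by property 2, $(\theta_i,\lambda_i)$ is a function of $(\xi^\emptyset,\xi^{\{i\}})$. By the law of large numbers along the index $a_i$, its conditional law given $\xi^\emptyset$ is almost surely $\Lambda_i$. Fix a value of $\xi^\emptyset$ for which these statements and property 4 hold, and for which the conditional mean of $\Gamma$ is at least $g$.

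We can now generate $\xi^{\{i\}}$ by first drawing $(\theta_i,\lambda_i)\sim\Lambda_i$ and then sampling from the conditional law, using an independent uniform variable $\omega_i$. Let $\omega$ consist of all the $\omega_i$ and all the $\xi^S$ with $|S|\ge2$. Then $\omega$ is independent of $(\theta,\lambda)$, and for measurable functions $T_i$,
\[t_i=T_i(\omega,\theta_{-i},\lambda_{-i}).\]
By Fubini's theorem we can fix $\omega$ so that consistency holds almost surely and the mean of $\Gamma$ is still at least $g$. Put $\lambda_j(\theta_j)=1$ where the density of $V_j$ is positive and $\lambda_j(\theta_j)=0$ elsewhere, and define
\[t_i(\theta_{-i})=T_i\big(\omega,\theta_{-i},(\lambda_j(\theta_j))_{j\ne i}\big).\]
For each vector of labels, the conditional density of $\theta$ given those labels is positive on the profiles to which we assigned them. So $(\theta,t(\theta))$ is consistent for Lebesgue-almost every $\theta\in\Theta$. Under $\V$ all assigned labels are almost surely $1$, so $\E_\V[\sum_i\theta_i\mathbf 1\{\theta_i>t_i\}]\ge g$.

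\emph{Repairing the null set.} Let $H=\prod_i\sigma_i(0,1)$, so that $\Theta+H\subseteq\Theta$. The measurable subsets of $H$ with relative density $1$ at the origin are nonempty and closed under finite intersections. Let $\mathcal F$ be an ultrafilter on $H$ containing them. It converges to $0$. Define, in the compact space $[-\infty,\infty]$,
\[t_i'(\theta_{-i})=\lim_{h\to\mathcal F}t_i(\theta_{-i}+h_{-i}).\]
For every $\theta\in\Theta$, the shifts $h$ for which $(\theta+h,t(\theta+h))$ is consistent have full measure in $H$, so they form a member of $\mathcal F$. As consistency is a closed condition, $(\theta,t'(\theta))$ is consistent.

Finally, a measurable function is approximately continuous almost everywhere, by the Lebesgue density theorem. At every such point of $t$, the choice of $\mathcal F$ gives $t'=t$. Thus $t'$ is Lebesgue measurable and defines a pooled mechanism with GFT at least $g$ on $\V$.
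\end{proof}

\end{document}
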